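\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\gap}{\mathbf g}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Er}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Exact density equations and sharp benefit-to-cost thresholds for
evolutionary games at fixed selection strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
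We study evolutionary games with death-birth updating on large sparse random
graphs when the selection strength $w$ is small but does not depend on the
population size $N$. The densities of types are proven to obey a closed
differential equation with no error term in $w$. After an initial layer, and
up to times exponential in $N$, every local statistic is a smooth function of
the densities. This holds for any number of types, any payoffs, any initial
configuration, and any bounded degree distribution with minimum degree three.
As an application, we determine the phase diagram of the prisoner's dilemma on
random $k$-regular graphs at a given $w$. The critical ratio $b/c=k$ splits
into two sharp thresholds at a distance of order $w$. Between them, neither
type can invade the other if $k\geq4$, whereas the two types coexist for an
exponentially long time if $k=3$. The proofs rely on a regeneration of the
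branching and coalescing dual process at cut edges.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns spatial evolutionary games in which the population grows
while the strength of selection stays fixed. Ohtsuki, Hauert, Lieberman and
Nowak \cite{OHLN} used pair approximation to predict that, on a large random
$k$-regular graph, the density of cooperators follows a closed equation and
cooperation is favored exactly when $b/c>k$. Chen \cite{C18} proved the
corresponding diffusion approximation for selection strengths
$w=\mathcal O(1/N)$, and identified closure as the basic difficulty: the
equation for each local statistic involves larger ones.

We prove that a closed equation exists at fixed $w$, on regular and irregular
graphs, and that it determines sharp thresholds for cooperation. It also
reveals phases that no first-order theory can detect.

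\subsection{The evolutionary games and voter model perturbations}

Let $G$ be a finite connected simple graph with $N$ sites. Write $q$ for its
random walk kernel and $\pi$ for the stationary distribution. Let $S$ be a
finite set of types and $\Delta\subset\R^S$ the probability simplex, with the
$\ell^1$ norm $|\cdot|$. We identify types with the vertices of $\Delta$. The
{\bf density} of a configuration $\xi$ is $p(\xi)=\sum_x\pi(x)\xi(x)$. With two
types we use scalars: $\xi(x)\in\{0,1\}$ and $\Delta=[0,1]$.

Given a payoff matrix $\Pi$, the fitness at $y$ is
$1-w+w\sum_zq(y,z)\Pi(\xi(y),\xi(z))$. Under {\bf death-birth updating}, each
site at rate one adopts the type of a neighbor chosen with probability
proportional to fitness. This is a special case of the dynamics in which
\begin{equation}\label{rates}
x\text{ copies its neighbor }y\text{ at rate }q(x,y)\big(1+a(x,y,\xi)\big).
\end{equation}
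Here the {\bf rule} $a$ depends only on the isomorphism class of the ball
$B(x,R)$, together with its types and the marked neighbor $y$. On a graph with
cycles, balls are read in the universal cover. For bounded degrees, a rule is
a finite table. Death-birth updating has $R=2$, and its table is smooth in
$(w,\Pi)$ and of order $w$. The case $a=0$ is the voter model.

A {\bf local observable} of radius $\ell$ is a function $g_x(\xi)$ of the
isomorphism class of the typed ball $B(x,\ell)$, read in the same way. Put
$\bar g(\xi)=\sum_x\pi(x)g_x(\xi)$. If $\mathsf L$ is the generator of
\eqref{rates}, then $\mathsf Lp=\bar h$, where
\begin{equation}\label{h}
h_x(\xi)=\sum_yq(x,y)\,a(x,y,\xi)\,\big(\xi(y)-\xi(x)\big).
\end{equation}

\subsection{Pair approximation and earlier results}

The standard example is the prisoner's dilemma
\begin{equation}\label{pd}
\Pi(i,j)=bj-ci,\qquad i,j\in\{0,1\},
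\end{equation}
where type $1$ is the cooperator. The rule $b/c>k$, and the replicator
equation on graphs of Ohtsuki and Nowak \cite{ON}, have been approached
rigorously in several regimes. The works \cite{TDW,C13,ALC} let $w\to0$ on a
fixed graph. Diffusion limits hold for $w=\mathcal O(1/N)$ \cite{C18}, and
replicator equations hold for $1/N\ll w\ll1$ \cite{CD,C22}. See \cite{SA} for
the importance of the order of these limits. On $\mathbb Z^d$, $d\geq3$, Cox,
Durrett and Perkins \cite{CDP} prove the rule for all $w$ below a bound that
depends on $b$ and $c$. All of these are results of first order in $w$. They
do not give the equation, or locate the threshold, at a given $w$.

At fixed parameters, particle systems on sparse graphs can be described by
local-field equations, but these are not Markovian \cite{Ram}. Exact moment
closures are known for special models such as SIR epidemics on trees
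\cite{SKWS}.

\subsection{An exact equation for the game density processes}

Our first main result is Theorem~\ref{main}. It applies to locally tree-like
expanders with bounded degrees that are at least three. For each sufficiently
small rule $a$, it constructs laws $\nu_u$, $u\in\Delta$, and a vector field
$F(u)=\nu_u(h)$ such that, from any initial configuration,
\[
\bar g(\xi_t)\approx\nu_{p(\xi_t)}(g),\qquad
\frac{d}{dt}p(\xi_t)\approx F\big(p(\xi_t)\big).
\]
The errors, in integrated form for the second relation, are
$\mathcal O(e^{-\alpha t})+o(1)$ as $N\to\infty$, simultaneously for all
$t\leq e^{\kappa N}$. They contain no term that is small only because $w$ is
small. The field $F$ has any prescribed number of derivatives if $a$ is small
enough. Its term of first order in $a$ is the mean of $h$ under the voter
equilibrium, as in \cite{CDP,CD}.

\subsection{The game absorbing probabilities and critical ratios}

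Theorem~\ref{fix} shows that on random regular graphs, $F$ also governs the
fate of a single mutant. For the game \eqref{pd}, Theorem~\ref{ratio} shows
that $F(u)$ has the sign of $b/c-\Theta_w(u)$ for a function $\Theta_w$. On
$k$-regular graphs,
\begin{equation}\label{Theta}
\Theta_w(u)=k+\frac{k-1}{k-2}\,\Xi_k\,cw\,(1-2u)+\mathcal O(w^2).
\end{equation}
The constant $\Xi_k$ is defined by three coalescing walks on the tree. Pair
approximation assigns it the value zero. We prove that $\Xi_3<0$ and that
$\Xi_k>0$ for all $k\geq4$.

This gives the phase diagram in Theorem~\ref{phase}. For $k\geq4$, the
fixation probability of a single cooperator is bounded away from zero when
$b/c>\Theta_w(0)$ and is exponentially small when $b/c<\Theta_w(0)$. Here
$\Theta_w(0)>k$. On random cubic graphs, by contrast, cooperators and
defectors coexist for all $b/c$ in an interval around $3$.

Our bounds on $w$ are not explicit. We do not treat strong selection,
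mutation, or the threshold values themselves, and the results for single
mutants are restricted to regular graphs.

The dual process used below comes from \cite{DN,CDP}. Its regeneration adapts
the cut edges of a single walk on a tree \cite{LPP}, and uses the local
transience of slowly branching walks \cite{MS}. The passage from fading memory
to a differential equation follows the idea of inertial manifolds for
equations with small delays; see \cite{Chi}. The two-point recursion in
Section~\ref{sec:ratio} extends the neutral recursions of
\cite{TDW,C13,ALC,C18} to positive $w$.

\paragraph{Organization of the paper}
Section~\ref{sec:dual} constructs the regeneration, and
Section~\ref{sec:memory} deduces a closure inequality from it.
Section~\ref{sec:main} proves the exact equation. Section~\ref{sec:fix} treats
absorbing probabilities, and Section~\ref{sec:ratio} computes the critical
ratios.

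\section{The dual process and its cut edges}\label{sec:dual}

All degrees lie in $[3,d^*]$. If $|a|\leq\vep/3$ and $\vep\leq1$, then
$1+a=(1-\vep/3)(1+a')$ with $0\leq a'\leq\vep$. After a constant time change,
we may therefore assume in all proofs up to the end of Section~\ref{sec:fix}
that
\[
0\leq a\leq\vep.
\]
Constants $C$ may change from line to line. Unless stated otherwise, they
depend only on their subscripts and on $d^*$, $R$, $\#S$ and the spectral gap
bound $\gap$ introduced in Section~\ref{sec:memory}. The number $\vep$ is
taken small in terms of the last four quantities.

Attach independent Poisson processes on $\R$ to each site $x$. {\bf Arrows}
from $x$ to $y$ occur at rate $q(x,y)$ and make $x$ copy $y$. {\bf Marks}
occur at rate $\vep$. A mark carries a neighbor $y$ with law $q(x,\cdot)$ and
a uniform variable $U$, and makes $x$ copy $y$ if $\vep U\leq a(x,y,\xi)$.

The {\bf dual} from a finite connected set $A$ at time $t$ runs backward in
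time forever. Its particles follow arrows. A particle that meets a mark at $x$
is replaced by particles at all sites of $B(x,R)$. Particles at the same site
coalesce. The types in $A$ at time $t$ are determined by the arrows and marks
met up to backward time $s$, and the types at time $t-s$ on the sites then
occupied.

We dominate the dual by a branching random walk (BRW). Put $L=d^*!$. At each
site, distribute the letters $1,\dots,L$ equally among the neighbors, so that
every word defines a walk. BRW particles move independently at rate one
according to $q$. At rate $\vep$, a particle is replaced by
$\Lambda=\sum_{j\leq R}L^j$ particles, one at the end of each word of length
at most $R$. We obtain the domination by letting one particle per site of the
dual follow the Poisson processes and giving the others independent
randomness. The number $Z_s$ of particles is nondecreasing. Its moments and
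the mean kernel $Q_s$ satisfy
\begin{equation}\label{brw}
\E[Z_s^j]\leq C_jZ_0^je^{C_j\vep s},\qquad
Q_s=e^{(\Lambda-1)\vep s}\,\widetilde Q_s\,e^{s(q-1)},
\end{equation}
where $\widetilde Q_s$ is a convex combination of powers of $q$.

For the rest of this section the graph is a tree. The function
$\phi=2^{-d(\cdot,y)/2}$ satisfies $q\phi\leq(2\sqrt2/3)\phi$. For small
$\vep$, its sum over the BRW particles is thus a supermartingale, and
\begin{equation}\label{hit}
\P(\text{the BRW from $x$ ever visits }y)\leq2^{-d(x,y)/2}.
\end{equation}

\begin{lem}\label{once}
There is $\beta>0$ such that, with probability at least $1-Ce^{-\beta j}$,
simple random walk crosses at least $\beta j$ edges exactly once in its first
$j$ steps.
\end{lem}

\begin{proof}
Fix an end of the tree and its height function, so that each site has exactly
one lower neighbor. Every step goes up with conditional probability at least
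$2/3$. Call the interval between consecutive heights a level. It suffices to
count levels crossed exactly once.

Split the path into blocks of $M$ steps. For block $i$, let $X_i$ be its net
gain in height, $I_i$ the set of levels it crosses, and $Y_i$ the number of
levels it crosses exactly once. Condition on the earlier blocks. Then
$\E X_i\geq M/3$. Any given $l$ consecutive steps lose height $j$ or more with
probability at most $2^{-j/2}(2\sqrt2/3)^l$. Hence $\E[\#I_i-X_i]\leq C$,
uniformly in $M$. Each time the block attains a new maximum, the walk never
falls below it with probability at least $1/2$. Hence $\E Y_i\geq M/6$.

Since $\#\bigcup_iI_i\geq\sum_iX_i$, the levels belonging to several blocks
number at most $2\sum_i(\#I_i-X_i)$, counted with multiplicity. Allowing for
an incomplete last block, at least $\sum_i[Y_i-2(\#I_i-X_i)]-M$ levels are
crossed exactly once. For large $M$, the summands are bounded and have
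conditional means at least one. Azuma's inequality completes the proof.
\end{proof}

An edge is {\bf used} each time the dual follows an arrow along it. It is
{\bf spoiled} if it lies in $A$, or in $B(x,R)$ for a mark met at $x$. A
{\bf cut edge} is an edge that is used exactly once and never spoiled. Let $K$
be the set of visited sites not separated from $A$ by a cut edge. Let $\tau$
be the backward time at which the last particle leaves $K$.

\begin{prop}\label{tail}
There is $\alpha_0>0$ such that $\E[Z_\tau^2e^{\alpha_0\tau}]\leq C_{\#A}$ for
all small $\vep$.
\end{prop}

\begin{proof}
Define used, spoiled and cut edges for the BRW in the same way. If $\tau>s$,
then some BRW particle at time $s$ has no BRW cut edge on the geodesic from
its initial ancestor. Indeed, a BRW cut edge between $A$ and a dual particle
is also a cut edge of the dual.

By the many-to-one formula, the expected number of such particles is at most
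$\#A\,e^{(\Lambda-1)\vep s}$ times the largest probability, over starting
points in $A$, of the same property for a spine. The spine jumps at rate one.
It branches at rate $\Lambda\vep$ and then follows a uniformly chosen word.
Its successive steps form a simple random walk, independent of their number,
and this number dominates a Poisson variable of mean $s$. By
Lemma~\ref{once}, outside an event of exponentially small probability, at
least $\beta s/2$ edges are crossed exactly once by the spine before time $s$.
They all lie on the geodesic $\mathcal I$ between its endpoints.

Such an edge is a cut edge unless one of the following occurs. It may lie in
$A$. It may be spoiled by a branching of the spine, which affects at most $2R$
edges of $\mathcal I$. Or it may be used or spoiled by a BRW descending from a
sibling of the spine, from another initial particle, or from the spine at time
$s$. Given the spine, these BRWs are independent. Each visits a connected set.
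If it affects $j$ edges of $\mathcal I$, then it visits one of the at most two
sites of $\mathcal I$ at distance $\lceil j/2\rceil$ from the projection of
its starting point. By \eqref{hit}, this has probability at most
$2\cdot2^{-j/4}$.

The number $W$ of affected edges of $\mathcal I$ therefore satisfies
$\E e^{W/10}\leq C_{\#A}e^{C\vep s}$. For small $\vep$, Markov's inequality
gives $\P(\tau>s)\leq C_{\#A}e^{-\beta's}$, with $\beta'>0$ independent of
$\vep$ and $A$. Finally, for $\alpha_0=\beta'/4$,
\[
\E[Z_\tau^2e^{\alpha_0\tau}]\leq\sum_{j\geq0}e^{\alpha_0(j+1)}
\E[Z_{j+1}^4]^{1/2}\,\P(\tau\geq j)^{1/2}\leq C_{\#A}
\]
by \eqref{brw}.
\end{proof}

Thus $K$ is finite. The dual leaves it through cut edges $e_1,\dots,e_J$,
directed outward, at backward times $s_1,\dots,s_J\leq\tau$. Note that
$J\leq Z_\tau$. The {\bf piece} consists of $K$ and the arrows and marks met
in $K$.

For a directed edge $e=(e^-,e^+)$, let $\mathcal C(e,t)$ be the event that the
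dual from $e^+$ at time $t$ never visits $e^-$. It depends only on the Poisson
processes in the half-tree beyond $e$. By \eqref{hit}, its probability $c_e$
is at least $1/4$. Define
\[
z(t,e)=\E[\xi_t(e^+)\mid\mathcal C(e,t)]\in\Delta.
\]

\begin{prop}[Regeneration]\label{regen}
Suppose that the initial types are independent. Given the piece, on
$\{\tau\leq t\}$, the types $\xi_{t-s_i}(e_i^+)$ are independent with laws
$z(t-s_i,e_i)$.
\end{prop}

\begin{proof}
Fix a finite connected $K_0\supseteq A$, and run the dual with particles
removed when they leave $K_0$. Let $\mathcal K$ be the event that this process
dies out, visits all of $K_0$, has no cut edge inside $K_0$, spoils no
boundary edge, and uses each boundary edge at most once. This event and the
exits $(e_i,s_i)$ depend only on the Poisson processes at sites of $K_0$. We
claim that
\[
\{K=K_0\}=\mathcal K\cap\bigcap_i\mathcal C(e_i,t-s_i).
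\]
On the right-hand event nothing returns to $K_0$, so the $e_i$ are cut edges
and $K=K_0$. Conversely, if $K=K_0$, each boundary edge is either a cut edge
or is neither used nor spoiled. This gives the right-hand event.

The half-trees beyond the $e_i$ are disjoint from each other and from $K_0$.
On $\mathcal C(e_i,t-s_i)$, the type $\xi_{t-s_i}(e_i^+)$ depends only on the
Poisson processes and initial types in its half-tree. The assertion follows.
\end{proof}

Consequently, if $g$ depends on the types in $A$, then on $\{\tau\leq t\}$,
\begin{equation}\label{Phi}
\E[g(\xi_t)\mid\text{piece}]
=\Phi\big(z(t-s_1,e_1),\dots,z(t-s_J,e_J)\big).
\end{equation}
Here $\Phi$ is a multilinear function determined by $g$ and the piece, and
$|\Phi|\leq\|g\|_\infty$ on $\Delta^J$.

\section{Fading memory and the closure inequality}\label{sec:memory}

Fix a finite graph $G$ for which $q$ has spectral gap at least $\gap>0$. Let
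$v$ map the sites of $G$ to $\Delta$. The {\bf lifted game} runs on the
universal cover of $G$ and starts from independent types whose laws are given
by the lift of $v$. The functions
\[
u(s,x)=\E[\xi_s(x)],\qquad H(s,x)=\E[h_x(\xi_s)],\qquad z(s,e)
\]
descend to $G$. Bars denote averages, and $\|\cdot\|$ denotes the $L^2$ norm,
under $\pi$ or under the uniform law on directed edges. Write
$p_v(s)=\bar u(s)$ and $\bar g_v(s)=\sum_x\pi(x)\E[g_x(\xi_s)]$. By \eqref{h},
each coordinate of $p_v$ satisfies
\begin{equation}\label{crude}
|\dot p_{v,i}|\leq2\vep\,p_{v,i}.
\end{equation}
The same bound holds for the mean density of the game on $G$ itself.

For $g$ of radius $\ell$, use the piece from $A=B(x,\ell)$ to define
\[
\M_g[z](s,x)=\E\big[\Phi\big(z(s-s_1,e_1),\dots,z(s-s_J,e_J)\big);\tau\leq s\big].
\]
By \eqref{Phi},
\begin{equation}\label{eqg}
\E[g_x(\xi_s)]=\M_g[z](s,x)+\Er_g(s,x),\qquad
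\Er_g(s,x)=\E[g_x(\xi_s);\tau>s].
\end{equation}
In particular,
\begin{equation}\label{equ}
\partial_su=(q-1)u+H,\qquad H=\M_h[z]+\Er_h.
\end{equation}

We next express $z$ in terms of $u$. Start the dual from $e^+$. The complement
of $\mathcal C(e,s)$ splits into two events.

On the first, the dual reaches $e^-$ before meeting a mark. The hitting time
on this event has a density $f_e(r)$, which is at most the return probability
of the walk at time $r$. The function $\phi$ above gives
$f_e(r)\leq e^{-(1-2\sqrt2/3)r}$. Decrease $\alpha_0$ so that
$f_e(r)\leq e^{-\alpha_0r}$.

On the second event, $\mathcal V$, the dual visits $e^-$ but meets a mark
first. This mark lies in $K$: until then there is only one particle, and after
crossing a cut edge it could not reach $e^-$ for the first time. Hence
$\mathcal V$ is determined by the piece, and
$\P(\mathcal V)\leq\vep r+\P(\tau>r)$ for every $r$. Thus
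$\P(\mathcal V)\leq C\sqrt\vep$.

Define $\N[z](s,e)$ as $\M_g[z]$ for $g=\xi(e^+)$, with the expectation
restricted to $\mathcal V$. The Markov property and \eqref{Phi} give
\begin{equation}\label{eqz}
c_e\,z(s,e)=u(s,e^+)-\int_0^sf_e(r)\,u(s-r,e^-)\,dr-\N[z](s,e)-\Er_*(s,e).
\end{equation}
Here $\Er_*$ is the expectation of $\xi_s(e^+)$ over a subevent of
$\{\tau>s\}$ that depends only on the Poisson processes.

Fix $\alpha=\min\{\alpha_0/6,\gap/2\}$. For functions on a time interval
$[0,t]$, put
\[
[f]=\sup_{0\leq s\leq t}e^{-\alpha(t-s)}\|f(s)\|.
\]

\begin{lem}\label{lip}
For $\Delta$-valued $z,z'$, and $g$ of radius $\ell$,
\[
\big[\M_g[z]-\M_g[z']\big]\leq C_\ell\|g\|_\infty[z-z'],\qquad
\big[\N[z]-\N[z']\big]\leq C\vep^{1/8}[z-z'].
\]
\end{lem}

\begin{proof}
Let $d=z-z'$. Multilinearity and the Cauchy--Schwarz inequality give
\[
\big|\M_g[z]-\M_g[z']\big|^2(s,x)\leq\|g\|_\infty^2\,\E[Je^{3\alpha\tau}]\;
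\E\Big[\sum_{i:s_i\leq s}e^{-3\alpha s_i}|d(s-s_i,e_i)|^2\Big].
\]
The first expectation is bounded by Proposition~\ref{tail}. Enlarge the last
sum to all jumps of the BRW, and average over $x$. Since $\pi q=\pi$,
\eqref{brw} bounds the average of the last expectation by
\[
C_\ell\int_0^se^{(C\vep-3\alpha)r}\|d(s-r)\|^2\,dr
\leq C_\ell\,e^{2\alpha(t-s)}[d]^2.
\]
For $\N$, the first expectation is replaced by
$\E[Je^{3\alpha\tau};\mathcal V]\leq C\,\P(\mathcal V)^{1/2}\leq C\vep^{1/4}$.
\end{proof}

\begin{lem}\label{squeeze}
Let bounded triples $(u,z,H)$ and $(u',z',H')$, with $z,z'$ taking values in
$\Delta$, satisfy \eqref{equ} and \eqref{eqz} on $[0,t]$ with some remainders.
Suppose that the mean-zero part of $u(0)-u'(0)$ has norm at most $\delta$, and
that
\[
\|\Er_h(s)-\Er_h'(s)\|+\|\Er_*(s)-\Er_*'(s)\|\leq\delta e^{-\alpha s}.
\]
Then
\[
[z-z']+[H-H']\leq C\big(|\bar u(t)-\bar u'(t)|+\delta e^{-\alpha t}\big).
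\]
\end{lem}

\begin{proof}
Use \eqref{eqz}, the bound $c_e\geq1/4$, Lemma~\ref{lip} and
$\|h\|_\infty\leq2\vep$. For small $\vep$, they give
\[
[z-z']\leq C[u-u']+C\delta e^{-\alpha t},\qquad
[H-H']\leq C\vep[z-z']+\delta e^{-\alpha t}.
\]
Now apply \eqref{equ} to $y=u-u'$. We integrate its mean backward from $t$ and
its mean-zero part forward from $0$:
\begin{align*}
|\bar y(s)|&\leq|\bar y(t)|+\alpha^{-1}e^{\alpha(t-s)}[H-H'],\\
\|y(s)-\bar y(s)\|&\leq C\delta e^{-\gap s}
+C\int_0^se^{-\gap(s-r)}e^{\alpha(t-r)}\,dr\;[H-H'].
\end{align*}
Hence $[u-u']\leq|\bar y(t)|+C[H-H']+C\delta e^{-\alpha t}$. The three
inequalities give the result when $\vep$ is small.
\end{proof}

\begin{prop}[Closure inequality]\label{closure}
For any initial data $v,v'$, times $t\leq t'$, and $g$ of radius $\ell$,
\[
|\bar g_v(t)-\bar g_{v'}(t')|\leq C_\ell\|g\|_\infty
\big(|p_v(t)-p_{v'}(t')|+\delta e^{-\alpha t}\big).
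\]
Here $\delta=1$ in general, and we may take $\delta=\|v-v'\|$ if $t=t'$. The
same bound, without the factor $\|g\|_\infty$, holds for $\|z(t)-z'(t')\|$.
\end{prop}

\begin{proof}
Move the time origin of the second game to $t'-t$. Equations
\eqref{eqg}--\eqref{eqz} remain valid if we put into the remainders all terms
that refer to times before the new origin. These terms come from
$\{\tau>s\}$. By Proposition~\ref{tail}, all remainders of both games are
therefore $\mathcal O(e^{-\alpha_0s})$.

If $t=t'$, couple the initial types optimally at each site, independently of
the Poisson processes. Then
\[
|\Er_g-\Er_g'|(s,x)\leq\|g\|_\infty\,
\E\Big[\sum_y|v(y)-v'(y)|;\ \tau>s\Big],
\]
where $y$ runs over the BRW particles at time $s$. We have
$\E[Z_s;\tau>s]\leq C_\ell e^{-\alpha_0s}$. So Cauchy--Schwarz and \eqref{brw}
give
$\|\Er_g-\Er'_g\|(s)\leq C_\ell\|g\|_\infty e^{-\alpha s}\|v-v'\|$. The same
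argument applies to $\Er_*$.

In both cases, apply Lemma~\ref{squeeze}, and then \eqref{eqg} and
Lemma~\ref{lip}.
\end{proof}

\section{The exact equation for the game density processes}\label{sec:main}

\subsection{Main theorem}

\begin{ass}[Spatial structure]\label{ass}
The graphs $G_n$ are finite, connected and simple, with $N_n\to\infty$ sites,
degrees in $[3,d^*]$, and spectral gaps at least $\gap>0$. Rooted at a site
with law $\pi$, they converge locally in distribution to a random rooted tree
$(\T,o)$.
\end{ass}

Uniform random $k$-regular graphs, $k\geq3$, have a spectral gap bounded below
with probability tending to one \cite{Fr}, and their limit is the regular
tree. Random graphs with prescribed degrees in $[3,d^*]$ and converging degree
frequencies also have such a gap \cite[Section~6.3]{Dur}, and their limit is a
Galton--Watson tree. By Skorokhod's theorem, either sequence can be coupled so
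that Assumption~\ref{ass} holds almost surely from some index on.

\begin{thm}[Main theorem]\label{main}
Let Assumption~\ref{ass} hold and fix an integer $r\geq2$. There are
$\vep_0,\alpha>0$, depending only on $d^*,R,\#S,\gap,r$, with the following
property. For every rule with $|a|\leq\vep_0$ there are laws $\nu_u$,
$u\in\Delta$, on rooted typed trees, determined by $a$ and the law of $\T$,
such that:
\begin{enumerate}
\item[$1^\circ)$] The type at the root has mean $u$ under $\nu_u$. For each
local observable $g$, the mean $\nu_u(g)$ is $C^r$ in $(u,a)$. If $a=0$, then
$\nu_u$ is the voter equilibrium with density $u$.
\item[$2^\circ)$] The field $F(u)=\nu_u(h)$ generates a flow $\varphi_s$ on
$\Delta$, and
\begin{equation}\label{inv}
\nu_u(\mathsf Lg)=F(u)\cdot\nabla_u\nu_u(g).
\end{equation}
\item[$3^\circ)$] Fix $g$ and $T<\infty$. There is $C_{g,T}$ such that for
every $\delta>0$ we can find $\kappa>0$ with the following property. For all
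large $n$ and every initial configuration on $G_n$, with probability at least
$1-e^{-\kappa N_n}$, all $t\leq e^{\kappa N_n}$ satisfy
\[
\big|\bar g(\xi_t)-\nu_{p(\xi_t)}(g)\big|
+\sup_{0\leq s\leq T}\big|p(\xi_{t+s})-\varphi_s(p(\xi_t))\big|
\leq C_{g,T}\,e^{-\alpha t}+\delta.
\]
\end{enumerate}
\end{thm}

\subsection{Proof of the main theorem: construction of the equation}

Run the game on $\T$ from independent types with a common law $v\in\Delta$.
Put $\Gamma_t^g(v)=\E[g_o(\xi_t)]$ and $m_t(v)=\E[\xi_t(o)]$, where the
expectation includes the tree. In bounded time, the dual stays in a large ball
with high probability. These functions are therefore the limits of
$\bar g_v(t)$ and $p_v(t)$ for $G_n$, uniformly in $v$ and locally uniformly
in $t$. Hence $\partial_tm_t=\Gamma_t^h$, and Proposition~\ref{closure} holds
for $\Gamma_t^g$ and $m_t$.

\medskip\noindent\emph{Step 1: existence.}
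Let $y(t)=|m_t(v)-m_t(v')|$. Proposition~\ref{closure} with $g=h$ gives
$\dot y\geq-C\vep(y+e^{-\alpha t}|v-v'|)$ almost everywhere. For small $\vep$,
it follows that
\begin{equation}\label{inverse}
|m_t(v)-m_t(v')|\geq\tfrac12e^{-C\vep t}|v-v'|.
\end{equation}
Absent types stay absent, so $m_t$ maps each face of $\Delta$ into itself. A
continuous map with this property is onto, by the usual consequence of
Brouwer's theorem. Thus $m_t$ is a homeomorphism. Define
\[
\mathcal G_t^g=\Gamma_t^g\circ m_t^{-1}.
\]
By Proposition~\ref{closure},
$\|\mathcal G_t^g-\mathcal G_{t'}^g\|_\infty\leq C_ge^{-\alpha t}$ for
$t'\geq t$. The space of rooted typed trees with bounded degrees is compact,
so the limits $\nu_u(g)=\lim_t\mathcal G_t^g(u)$ define a probability law. Its
root has mean $u$, and
\begin{equation}\label{slave}
|\Gamma_t^g(v)-\nu_{m_t(v)}(g)|\leq C_ge^{-\alpha t}.
\end{equation}
For the voter model $m_t$ is the identity, so $\nu_u$ is its equilibrium.

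\medskip\noindent\emph{Step 2: smoothness.}
Fix $\vep$ and let $a$ vary among tables with entries in $[0,\vep]$. Condition
on the dual up to backward time $t$, but not on the variables $U$. The
conditional mean of $g$ is bounded. It is affine in the initial law at each of
at most $Z_t$ sites, and in the table used at each of at most $Z_t$ marks. By
\eqref{brw}, the derivatives of $\Gamma_t^g$ and $m_t$ in $(v,a)$, up to order
$r+1$, are therefore bounded by $C_{g,r,\vep}\,e^{C_r\vep t}$. By
\eqref{inverse} and the inverse function theorem, a bound of the same form
holds for $\mathcal G_t^g$.

On a bounded convex domain we have the interpolation inequality
\[
\|f\|_{C^r}\leq C\,\|f\|_\infty^{1/(r+1)}\,\|f\|_{C^{r+1}}^{r/(r+1)}.
\]
Apply it to $\mathcal G^g_{t+1}-\mathcal G^g_t$ and sum. If
$rC_r\vep\leq\alpha/2$, we obtain
\begin{equation}\label{Cr}
\|\mathcal G_t^g-\nu_\cdot(g)\|_{C^r}\leq C_{g,r,\vep}\,e^{-\alpha t/(2r+2)}.
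\end{equation}
This proves $1^\circ)$.

\medskip\noindent\emph{Step 3: invariance.}
The field $F$ is Lipschitz, its coordinates sum to zero, and
$|F_i(u)|\leq2\vep u_i$ by \eqref{crude}. So it generates a flow on $\Delta$.
Put $v_t=m_t^{-1}(u)$. By \eqref{slave} with $g=h$ and Gronwall's inequality,
$m_{t+s}(v_t)\to\varphi_s(u)$ as $t\to\infty$. Passing to the limit in
\[
\Gamma^g_{t+s}(v_t)-\Gamma_t^g(v_t)
=\int_0^s\Gamma^{\mathsf Lg}_{t+s'}(v_t)\,ds'
\]
gives
$\nu_{\varphi_s(u)}(g)-\nu_u(g)=\int_0^s\nu_{\varphi_{s'}(u)}(\mathsf Lg)\,ds'$.
This proves $2^\circ)$.

\subsection{Proof of the main theorem: finite populations}

For a configuration $\xi$ on $G_n$, let $p_\xi$ and $\bar g_\xi$ refer to the
lifted game with $v=\xi$. Apply Proposition~\ref{closure} with $t'=t$ and the
constant $v'=m_t^{-1}(p_\xi(t))$, and then use \eqref{slave}. We get
\begin{equation}\label{lifted}
|\bar g_\xi(t)-\nu_{p_\xi(t)}(g)|\leq C_ge^{-\alpha t}+o(1),\qquad
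|\dot p_\xi(t)-F(p_\xi(t))|\leq Ce^{-\alpha t}+o(1).
\end{equation}
The terms $o(1)$ vanish as $n\to\infty$, uniformly in $\xi$ and locally
uniformly in $t$.

\begin{lem}\label{conc}
For all $g$, $T$ and $\delta>0$, there is $\kappa>0$ such that, for large $n$
and all $\xi$, the game on $G_n$ satisfies
\[
\P_\xi\Big(\sup_{t\leq T}|\bar g(\xi_t)-\bar g_\xi(t)|>\delta\Big)
\leq e^{-\kappa N_n}.
\]
\end{lem}

\begin{proof}
Fix $t\leq T$. Let $I_x$ indicate that the dual for $g_x(\xi_t)$ leaves
$B(x,\ell)$ by backward time $t$. Domination by the BRW shows that
$\E I_x\to0$ as $\ell\to\infty$, uniformly in $x$ and in the graph. Both $I_x$
and $(1-I_x)g_x(\xi_t)$ depend only on the Poisson processes in $B(x,\ell)$.
By the bounded differences inequality, their $\pi$-averages concentrate at an
exponential rate in $N_n$. If $B(x,\ell+R)$ is a tree, their means agree with
those in the lifted game. This holds for all but $o(N_n)$ sites, which proves
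the bound at time $t$.

Now take a time grid of small mesh $\eta$. Outside an event of exponentially
small probability, each interval contains at most $3\eta N_n$ updates. Each
update changes $\bar g$ by at most $C_g/N_n$, and $\bar g_\xi$ is Lipschitz in
time. The bound therefore extends to the supremum.
\end{proof}

By \eqref{lifted}, Gronwall's inequality and Lemma~\ref{conc}, the estimate in
$3^\circ)$, with $\delta/2$ in place of $\delta$, holds on any fixed interval
$t\leq t_1$, uniformly in the initial configuration. Choose $t_1$ so that
$C_{g,T}e^{-\alpha(t_1-1)}\leq\delta/2$. Every later time lies between $t_1-1$
and $t_1$ units after an integer. The Markov property at integer times and a
union bound give $3^\circ)$, after decreasing $\kappa$. This completes the
proof of Theorem~\ref{main}. \qed

\begin{cor}\label{attract}
Consider two types. Suppose that $F>0$ on $(0,u^*)$ and $F<0$ on $(u^*,1)$ for
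some $u^*\in[0,1]$. For small $\delta>0$, let $I$ be obtained from $[0,1]$ by
removing $[0,\delta)$ if $u^*>0$ and removing $(1-\delta,1]$ if $u^*<1$. There
are $t_0,\kappa>0$ such that, for large $n$ and $p(\xi)\in I$,
\[
\P_\xi\big(|p(\xi_t)-u^*|\leq\delta\text{ for all }
t_0\leq t\leq e^{\kappa N_n}\big)\geq1-e^{-\kappa N_n}.
\]
\end{cor}

\begin{proof}
The curves $p_\xi$ are uniformly Lipschitz. By \eqref{lifted}, any limit $y$
of such curves as $n\to\infty$ satisfies $|\dot y-F(y)|\leq Ce^{-\alpha t}$.
If $u^*>0$ and $y(0)\in I$, then $y(t)\geq\delta e^{-2\vep t}$ by
\eqref{crude}. Since $2\vep<\alpha$, we can choose $t_1$ with
$\int_{t_1}^\infty Ce^{-\alpha t}dt\leq\frac12\delta e^{-2\vep t_1}$. The sign
of $F$ then keeps $y$ above $\frac12\delta e^{-2\vep t_1}$ forever. The same
argument keeps it away from $1$ if $u^*<1$. It follows that $y(t)\to u^*$,
uniformly over these curves.

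Hence there is $t_0$ such that $|p_\xi(t)-u^*|\leq\delta/2$ on $[t_0,2t_0]$,
for large $n$ and $p(\xi)\in I$. Apply Lemma~\ref{conc}, and restart at
multiples of $t_0$.
\end{proof}

\section{The game absorbing probabilities}\label{sec:fix}

In this section there are two types, and $|\xi|$ is the number of $1$'s.

\begin{ass}[Regular graphs]\label{reg}
The graphs in Assumption~\ref{ass} are $k$-regular. For each $\ell$, their
numbers of cycles of length at most $\ell$ are bounded in $n$.
\end{ass}

The short cycle counts of uniform random regular graphs converge jointly in
distribution \cite{Bol}. So these graphs can be coupled to satisfy
Assumption~\ref{reg} almost surely. Let $\rho_n^i$ be the probability that a
single individual of type $i$, at a uniformly chosen site, takes over $G_n$.

\begin{thm}\label{fix}
Let Assumption~\ref{reg} hold, and let $\vep_0$ be small enough and
$|a|\leq\vep_0$.
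\begin{enumerate}
\item[$1^\circ)$] If $F'(0)<0$, then $\rho_n^1\leq e^{-\kappa N_n}$ for some
$\kappa>0$ and all large $n$.
\item[$2^\circ)$] If $F'(0)>0$, then for some $\delta>0$ a single $1$ produces
more than $\delta N_n$ individuals with probability bounded away from zero.
\item[$3^\circ)$] If $F'(0)>0$, $F'(1)<0$ and $F>0$ on $(0,1)$, then
$\rho_n^1\to\varrho>0$, where $\varrho$ is the survival probability of a
single $1$ on the $k$-regular tree.
\end{enumerate}
\end{thm}

The proof needs a closure estimate whose error is proportional to the initial
density. From here on, constants may depend on the fixed $\vep$, but the
exponent $\alpha_1$ below and the coefficients of $\vep$ in exponents do not.
Put $\lambda=F'(0)$.

\begin{lem}\label{relative}
There is $\alpha_1>0$ such that the lifted game from any configuration $\zeta$
of density $p_0$ satisfies
\[
|\bar h_\zeta(t)-\lambda p_\zeta(t)|\leq Cp_0e^{-\alpha_1t}+C_tp_0^2.
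\]
\end{lem}

\begin{proof}
The cover is now the regular tree. For constant initial data, $u$ and $z$ are
constant in space. Put $v'=m_t^{-1}(p_\zeta(t))$. Then $v'\leq e^{4\vep t}p_0$
by \eqref{crude}. Comparing $\zeta$ with $v'$ in Proposition~\ref{closure}
gives, for every $t$,
\begin{equation}\label{flat}
\|z(t)-\bar z(t)\|^2\leq Ce^{-2\alpha t}\|\zeta-v'\|^2\leq Cp_0e^{-\alpha t}.
\end{equation}

We now average \eqref{equ} and \eqref{eqz} in space. An average can be
computed by starting the dual at a fixed place in the tree and projecting it
by an independent, uniformly random covering map. Given the dual, each of its
sites and directed edges then has a uniform image in $G_n$.

Expand $\Phi$ about $(\bar z(s-s_i))_{i\leq J}$. The linear terms have mean
zero. By multilinearity, the rest is at most a constant times
$J\sum_i|z(s-s_i,e_i)-\bar z(s-s_i)|^2$. By \eqref{flat} and
Proposition~\ref{tail}, the averages of $\M_h[z]$ and $\N[z]$ thus differ from
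$\M_h[\bar z]$ and $\N[\bar z]$ by $\mathcal O(p_0e^{-\alpha s})$. The
integrands in $\Er_h$ and $\Er_*$ vanish unless the dual ends on a $1$. So
their averages are at most $Cp_0\E[Z_s;\tau>s]$ in absolute value.

Therefore $(\bar u,\bar z,\bar H)$ satisfies \eqref{equ} and \eqref{eqz} with
remainders $\mathcal O(p_0e^{-\alpha s})$. The game from $v'$ has remainders
$\mathcal O(v'e^{-\alpha s})$. Lemma~\ref{squeeze} gives
\[
|\bar h_\zeta(t)-\mathcal G_t^h(p_\zeta(t))|\leq Cp_0e^{(4\vep-\alpha)t}.
\]
Since $\mathcal G_t^h(0)=0$, the lemma follows from \eqref{Cr}, \eqref{crude}
and Taylor's formula.
\end{proof}

\begin{lem}\label{super}
If $\lambda\neq0$, there are $T,\delta>0$ and a number $\beta$ with
$\beta\lambda<0$ such that the game on $G_n$ satisfies
\[
\E_\xi\big[e^{\beta|\xi_T|}\big]\leq e^{\beta|\xi|}
\qquad\text{whenever }|\xi|\leq\delta N_n.
\]
\end{lem}

\begin{proof}
Assume $|\xi|\geq1$. Put $f(t)=\E_\xi|\xi_t|$ and $g_x=h_x-\lambda\xi(x)$, so
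that $f'-\lambda f=\E_\xi\sum_xg_x(\xi_t)$. The process $|\xi_t|$ is dominated
by a Yule process of rate $2$.

\medskip\noindent\emph{Step 1: the mean.}
Let $V_\ell$ be the set of $x$ for which $B(x,\ell+R)$ is not a tree. Its size
is bounded in $n$. Compare $\E_\zeta[g_x(\xi_s)]$ with its value in the lifted
game. For $x\notin V_\ell$, the contributions from duals that stay in
$B(x,\ell)$ agree. Every other contribution vanishes unless the dual ends on a
$1$. Dominate by the BRW and average as in the preceding proof. With
Lemma~\ref{relative}, this gives
\[
\Big|\E_\zeta\sum_xg_x(\xi_s)\Big|\leq(Ce^{-\alpha_1s}+\eta_{s,\ell})|\zeta|
+C_s\frac{|\zeta|^2}{N_n}
+C\sum_{x\in V_\ell}\sum_{y\in B(x,R)}Q_s\zeta(y).
\]
Here $\eta_{s,\ell}$ is a constant times the mean of $Z_s$ on the event that
the BRW leaves the ball. It tends to zero as $\ell\to\infty$.

Take $\zeta=\xi_{t-s}$ and then expectations. By \eqref{crude},
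$f(t-s)\leq e^{2\vep s}f(t)$ and $|\xi|\leq e^{2\vep t}f(t)$. Choose $s$, and
then $\ell$, so that the first term contributes at most $|\lambda|f(t)/4$. For
the second term, $\E_\xi|\xi_{t-s}|^2\leq C_t|\xi|^2$. For the third,
\eqref{brw} and the spectral gap give
\[
\E_\xi[Q_s\xi_{t-s}(y)]\leq Q_t\xi(y)
\leq e^{C\vep t}(N_n^{-1}+e^{-\gap t})|\xi|.
\]
Hence, with constants independent of $n$ and $\xi$,
\[
|f'(t)/f(t)-\lambda|\leq|\lambda|/4+C'e^{-\gap t/2}+C'_t\,|\xi|/N_n,
\qquad t\geq s.
\]
Choose $T_1\geq s$ so that the middle term is at most $|\lambda|/8$ after
$T_1$. Choose $T$ so that $|\lambda|(T-T_1)/2-2\vep T_1\geq\log2$. Then choose
$\delta$ so that the last term is at most $|\lambda|/8$ up to $T$. We obtain
$f(T)\geq2|\xi|$ if $\lambda>0$, and $f(T)\leq|\xi|/2$ if $\lambda<0$.

\medskip\noindent\emph{Step 2: exponential moments.}
For $s\leq T$, changing $\zeta$ at one site $y$ changes $\E_\zeta|\xi_s|$ by
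at most $\sum_xQ_s(x,y)\leq C_T$. The martingale
$M_t=\E_{\xi_t}|\xi_{T-t}|$ thus has jumps bounded by $C_T$, and they occur at
rate at most $4|\xi_t|$. For $|\beta|\leq1$, it follows that
\[
\exp\Big(2\beta(M_t-M_0)-C_T\beta^2\int_0^t|\xi_s|\,ds\Big)
\]
is a supermartingale. Cauchy--Schwarz and the Yule domination give, for small
$|\beta|$,
\[
\E_\xi\big[e^{\beta|\xi_T|}\big]\leq\exp\big(\beta f(T)+C_T\beta^2|\xi|\big).
\]
By Step 1, a small $\beta$ of sign opposite to $\lambda$ has the required
property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fix}]
Stop the chain $(\xi_{jT})_{j\geq0}$ when $|\xi_{jT}|$ hits $0$ or exceeds
$\delta N_n$. By Lemma~\ref{super} and optional stopping,
\begin{align}
\P_\xi(\text{the chain exceeds }\delta N_n)&\leq e^{-|\beta|(\delta N_n-|\xi|)}
&&\text{if }\lambda<0,\label{sub}\\
\P_\xi(\text{the chain hits }0\text{ first})&\leq e^{-|\beta||\xi|}
&&\text{if }\lambda>0.\label{sup}
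\end{align}
These prove $1^\circ)$ and $2^\circ)$.

For $3^\circ)$, Corollary~\ref{attract} with $u^*=1$ carries any density at
least $\delta$ close to $1$. Then \eqref{sub}, applied to type $0$, gives
fixation with probability $1-o(1)$. By \eqref{sup}, the fixation probability
from $j$ individuals is therefore at least $1-e^{-|\beta|j}-o(1)$.

On the tree, let $\varrho_j$ be the probability of reaching $j$ individuals
from one. A population of size below $j$ dies out within unit time with
probability bounded below. So it reaches $0$ or $j$ after finitely many
changes. Local convergence then shows that the corresponding probability on
$G_n$ tends to $\varrho_j$. Also $\varrho_j\downarrow\varrho$. Thus all limit
points of $\rho_n^1$ lie in $[\varrho_j(1-e^{-|\beta|j}),\varrho_j]$. Letting
$j\to\infty$ gives $\rho_n^1\to\varrho$, and $j=1$ shows that $\varrho>0$.
\end{proof}

\section{Critical ratios at fixed selection strength}\label{sec:ratio}

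We now consider death-birth updating with the payoffs \eqref{pd}, on the
original time scale. Given $\T$, let $\chi$ be the probability that
independent walks from $o$ and from a uniform neighbor of $o$ never meet.
Their distance increases with probability at least $2/3$ at each jump, so
$\chi\geq1/2$.

On the $k$-regular tree, put
\[
m=k-1,\qquad\theta=1/m,\qquad\eta=1-\theta,\qquad\mu=(k-2)\eta.
\]
Two walks at distance $j$ meet with probability $\theta^j$. For three
coalescing walks at distances $i,j,l$ from their median, write the probability
that all three coalesce as $\theta^{i+j+l}(1-\psi_{ijl})$. The function $\psi$
is symmetric and $\psi_{i00}=0$. Define
\begin{equation}\label{Xi}
\Xi_k=\psi_{210}-\eta\,\psi_{111}-2\theta\,\psi_{110}.
\end{equation}

\begin{thm}\label{ratio}
Let Assumption~\ref{ass} hold, and fix $c>0$ and $B>d^*$. There is $w_0>0$
such that for each $0<w\leq w_0$ there is $\Theta_w\in C^1[0,1]$ with the
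following properties.
\begin{enumerate}
\item[$1^\circ)$] For $0\leq b/c\leq B$, the continuous extension of
$F(u)/(u(1-u))$ to $[0,1]$ has the sign of $b/c-\Theta_w(u)$. Moreover,
\[
\Theta_w(u)=\frac{\E[\chi]}{\E[q^2(o,o)\chi]}+\mathcal O(w).
\]
\item[$2^\circ)$] If $\T$ is $k$-regular, then \eqref{Theta} holds in
$C^1[0,1]$.
\item[$3^\circ)$] We have $\Xi_3<0$, and $\Xi_k>0$ for every $k\geq4$.
\end{enumerate}
\end{thm}

By Corollary~\ref{attract}, cooperators approach density one from any positive
density if $b/c>\max\Theta_w$. Defectors do so if $b/c<\min\Theta_w$. On
regular graphs we can describe the whole diagram.

\begin{thm}[Phase diagram]\label{phase}
Let Assumption~\ref{reg} hold, and fix $c>0$ and $B>k$. For every sufficiently
small $w>0$ there are thresholds
\[
\Theta^\pm=k\pm\frac{k-1}{k-2}\,|\Xi_k|\,cw+\mathcal O(w^2),
\qquad\Theta^-<k<\Theta^+,
\]
such that the following holds for $0\leq b/c\leq B$.
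\begin{enumerate}
\item[$1^\circ)$] If $b/c>\Theta^+$, then $\rho_n^1$ has a positive limit and
$\rho_n^0$ is exponentially small in $N_n$. If $b/c<\Theta^-$, the same holds
with the types exchanged.
\item[$2^\circ)$] If $k\geq4$ and $\Theta^-<b/c<\Theta^+$, then $\rho_n^1$ and
$\rho_n^0$ are both exponentially small.
\item[$3^\circ)$] If $k=3$ and $\Theta^-<b/c<\Theta^+$, then
$\Theta_w(u^*)=b/c$ has a unique solution $u^*\in(0,1)$. The density stays
near $u^*$ for an exponentially long time, in the sense of
Corollary~\ref{attract}. A single mutant of either type leads to this state
with probability bounded away from zero.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{ratio}, for small $w$ the function $\Theta_w$ is strictly
decreasing if $k\geq4$ and strictly increasing if $k=3$. Let $\Theta^\pm$ be
its extreme values. Apply Theorem~\ref{fix} to each type, together with
Corollary~\ref{attract}.
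\end{proof}

\subsection{An identity for the exact vector field}

We prove Theorem~\ref{ratio} $1^\circ)$, using Theorem~\ref{main} with $r=4$.
Put $\omega=w/(1-w)$ and $P=b\,q\xi-c\,\xi$. Fitness is proportional to
$1+\omega P$, and so
\[
\mathsf L\xi(x)=(q\xi-\xi)(x)+\omega D(x),\qquad
D=\frac{V}{1+\omega\,qP},\qquad V=q(\xi P)-(q\xi)(qP).
\]
Write $\la\cdot\ra$ for the mean at the root under $\nu_u$, and $\gamma(x)$
for the flip rate at $x$. Set
\[
U_j=\la\xi\,q^j\xi\ra,\qquad D_j=\la D\,q^j\xi\ra,\qquad
\gamma_j=\tfrac12\la q^j(o,o)\,\gamma\ra.
\]
Note that $\gamma_1=0$. Reversibility allows us to exchange the two endpoints
of $q^j$ in these means. This holds for the lifted games on $G_n$ and passes
to the limit. Since
\[
\mathsf L(\xi(x)\xi(y))=\xi(x)\mathsf L\xi(y)+\xi(y)\mathsf L\xi(x)
+\mathbf 1_{\{x=y\}}\gamma(x),
\]
identity \eqref{inv} gives
\[
U_j-U_{j+1}=\gamma_j+\omega D_j-\tfrac12F\,\partial_uU_j.
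\]
We also have
\[
\la V\ra=b(U_1-U_3)-c(U_0-U_2),\qquad
F=\omega\la D\ra=\omega\la V\ra-\omega^2(bD_2-cD_1).
\]
Substituting the recursion for $j=0,1,2$ and using $bD_1-cD_0=\la DP\ra$, we
obtain the exact identity
\begin{equation}\label{exact}
\big(1+\tfrac12\omega I\big)F
=\omega\big(b\gamma_2-c\gamma_0+\omega\la DP\ra\big),
\end{equation}
where $I=\partial_u[b(U_1+U_2)-c(U_0+U_1)]$ is bounded.

The bracket on the right of \eqref{exact} is $C^4$ in $(u,b,w)$ and vanishes
at $u=0$ and $u=1$. Its quotient $\Psi$ by $u(1-u)$ is therefore $C^3$. At
$w=0$, voter duality gives
\[
\Psi=b\,\E[q^2(o,o)\chi]-c\,\E[\chi].
\]
Since $1/d^*\leq q^2(o,o)\leq1/3$, this vanishes at a ratio $b/c\in[3,d^*]$.
For small $w$ we have $\partial_b\Psi>0$. The implicit function theorem gives
a unique root $b=c\,\Theta_w(u)$, which is $C^3$ in $(u,w)$. This proves
$1^\circ)$.

\subsection{The second-order term on regular trees}

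On the regular tree, $\gamma_2=\gamma_0/k$ and $\chi=\eta$. At $b=kc$ and
$w=0$, we thus have $\partial_b\Psi=\eta/k$ and
$\partial_w\Psi=\la VP\ra/(u(1-u))$, with the mean taken in the voter
equilibrium. To prove $2^\circ)$, it suffices to show that
\begin{equation}\label{VP}
\la VP\ra=-\frac{c^2}{k}\,\Xi_k\,u(1-u)(1-2u).
\end{equation}

Condition on the first jump of the three walks. For $i,j,l\geq1$ this gives
\begin{align}
3k\psi_{ijl}&=m(\psi_{i-1,j,l}+\psi_{i,j-1,l}+\psi_{i,j,l-1})
+\psi_{i+1,j,l}+\psi_{i,j+1,l}+\psi_{i,j,l+1},\label{tri}\\
3k\psi_{ij0}&=\mu+m(\psi_{i-1,j,0}+\psi_{i,j-1,0})
+\psi_{i+1,j,0}+\psi_{i,j+1,0}\notag\\
&\qquad+\psi_{i+1,j-1,0}+\psi_{i-1,j+1,0}+\eta\,\psi_{ij1}.\label{col}
\end{align}
The same calculation shows that $\theta^{i+j+l}$ is superharmonic until two
walks meet. At that time it equals the coalescence probability. Hence
\begin{equation}\label{zeroone}
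0\leq\psi\leq1.
\end{equation}

Put $\hat\xi=\xi-u$. By duality, the mean of a product of three values of
$\hat\xi$ is $u(1-u)(1-2u)$ times the probability that the three walks
coalesce. By homogeneity, take $c=1$ and $b=k$. Then
\[
V(o)=\frac1{k^2}\sum_{y,y'\sim o}\big(\hat\xi(y)-\hat\xi(y')\big)
\Big(\sum_{z\sim y,\,z\neq o}\hat\xi(z)-\hat\xi(y)\Big).
\]
Let $y,y',y''$ be distinct neighbors of $o$, and let $z\neq o$ be a neighbor
of $y$. Put $X=(\hat\xi(y)-\hat\xi(y'))(m\hat\xi(z)-\hat\xi(y))$. The
two-point probabilities give $\la V\ra=(m/k)\la X\ra=0$. By symmetry,
\[
\la VP\ra=\frac mk\Big\la X\big[\hat\xi(y)+\hat\xi(y')
+(k-2)\hat\xi(y'')-\hat\xi(o)\big]\Big\ra.
\]
In units of $u(1-u)(1-2u)$, direct expansion gives
\begin{align*}
\la X(\hat\xi(y)+\hat\xi(y'))\ra&=0,\\
\la X\hat\xi(y'')\ra&=-\theta^2\psi_{210}+\theta^3(\psi_{211}-\psi_{111})
=\theta^2(\psi_{111}-\psi_{110}-\psi_{210}),\\
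\la X\hat\xi(o)\ra&=\theta^2(\psi_{210}-k\psi_{110}).
\end{align*}
The second line uses \eqref{tri} at $111$. Combining these identities proves
\eqref{VP}.

\begin{rmk}
Pair approximation replaces the voter equilibrium by a tree-indexed Markov
chain with nearest-neighbor correlation $\theta$. This gives the correct
two-point function, but amounts to setting $\psi=0$ in the three-point
function. Thus $\Xi_k$ is a combination of errors of that approximation.
\end{rmk}

\subsection{The sign of the second-order term}

We prove Theorem~\ref{ratio} $3^\circ)$ from \eqref{tri}--\eqref{zeroone}.

\medskip\noindent\emph{The case $k\geq6$.}
Put $d=\psi_{111}-\psi_{110}$. The equations at $110$, $210$, $111$ and $211$
combine to give
\begin{align*}
(3m+4)\,\Xi_k&=(m-4-4\theta)\psi_{110}+\psi_{220}+\psi_{310}-\eta(2m+4)d,\\
(3m^2+3m+5)\,d&=2m\,\Xi_k+\psi_{311}+2\psi_{221}-\psi_{110}.
\end{align*}
By \eqref{col}, $\psi_{210}\geq\mu/(3k)\geq1/6$ and
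$3k(\psi_{220}+\psi_{310})\geq2\mu+3m\psi_{210}$. Hence
$\psi_{220}+\psi_{310}\geq17/36>2/m$. Suppose that $\Xi_k\leq0$. The second
identity gives $d\leq3/(3m^2+3m+5)$, and so $\eta(2m+4)d<2/m$. Since
$m-4-4\theta>0$, the first identity then gives $\Xi_k>0$, a contradiction.

\medskip\noindent\emph{The cases $k=3,4,5$.}
Write states as decreasing triples. Let $\mathsf E_s=0$ be the right side
minus the left side of \eqref{tri} or \eqref{col} at the state $s$. For any
number $M$ and multipliers $\lambda_s$, collecting terms gives
\begin{equation}\label{cert}
M\,\Xi_k=M\,\Xi_k+\sum_s\lambda_s\mathsf E_s
=\mu\sum_{i,j}\lambda_{ij0}+\sum_s\sigma_s\psi_s.
\end{equation}
Table~\ref{tab} lists integer multipliers and the resulting exact coefficients
$\sigma_s$. For example, when $k=3$,
\[
\sigma_{110}=-M-9\lambda_{110}+2\lambda_{210}+6\lambda_{111}=-4.
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{c|rr|rr|rr}
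&\multicolumn{2}{c|}{$k=3$, $M=10^5$}
&\multicolumn{2}{c|}{$k=4$, $M=30000$}
&\multicolumn{2}{c}{$k=5$, $M=10^4$}\\
$s$&$\lambda_s$&$\sigma_s$&$\lambda_s$&$\sigma_s$&$\lambda_s$&$\sigma_s$\\
\hline
110&$-13600$&$-4$&$-2535$&$-2$&$-608$&$-24$\\
210&$9048$&$4$&$2235$&$-12$&$620$&$8$\\
111&$-6750$&$6$&$-1903$&$0$&$-552$&$4$\\
310&$1370$&$-10$&$231$&$15$&$48$&$-12$\\
220&$1184$&$-16$&$207$&$3$&$44$&$8$\\
211&$-1972$&$-6$&$-382$&$-10$&$-80$&$9$\\
410&$244$&$6$&$24$&$3$&&$48$\\
320&$536$&$-4$&$60$&$9$&&$136$\\
311&$-164$&$-13$&$-19$&$0$&&$-44$\\
221&$-425$&$-11$&$-53$&$10$&&$-127$\\
510&$40$&$-8$&&$24$&&\\
420&$108$&$-8$&&$84$&&\\
330&$72$&$-4$&&$60$&&\\
411&&$-42$&&$-3$&&\\
321&$-101$&$-1$&&$-104$&&\\
222&$-47$&$-2$&&$-53$&&\\
610&&$40$&&&&\\
520&&$148$&&&&\\
430&&$252$&&&&\\
511&&$20$&&&&\\
421&&$-47$&&&&\\
331&&$-65$&&&&\\
322&&$-242$&&&&
\end{tabular}
\caption{The identities \eqref{cert}. Blank and unlisted entries are zero.}
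\label{tab}
\end{table}

The constant terms in \eqref{cert} are $-499$, $296$ and $234$, respectively.
For $k=3$, the positive coefficients sum to $476$. For $k=4$ and $k=5$, the
negative coefficients sum to $-184$ and $-207$. By \eqref{zeroone},
\[
10^5\,\Xi_3\leq-23,\qquad30000\,\Xi_4\geq112,\qquad10^4\,\Xi_5\geq27.
\]
This completes the proof of Theorem~\ref{ratio}. \qed

\section*{List of frequent notations}

\noindent
$a$, $h$: the rule and its drift, \eqref{rates} and \eqref{h}.\\
$p(\xi)$, $\bar g(\xi)$: the density and the average of a local observable.\\
$Z_s$, $Q_s$: the size and mean kernel of the BRW, \eqref{brw}.\\
$\tau$, $(e_i,s_i)_{i\leq J}$: the duration and exits of the piece
(Section~\ref{sec:dual}).\\
$z(t,e)$: the law of a type whose dual stays beyond the edge $e$.\\
$p_v$, $\bar g_v$: averages in the lifted game (Section~\ref{sec:memory}).\\
$\nu_u$, $F$, $\varphi_s$: the laws, field and flow of Theorem~\ref{main}.\\
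$\Theta_w$, $\Xi_k$: the critical ratio and its second-order constant,
\eqref{Theta} and \eqref{Xi}.

\end{document}
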